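\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sone}{\mathbb S^1}

\title{Shocks in the forced Burgers equation:\\ a proof by shifting orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Bialy's theorem that, under a non-zero
spatially periodic potential force of bounded mean square, some leaf of any
foliated initial data for the inviscid Burgers equation develops a shock.
The proof computes the action needed to shift all characteristics sideways.
As an application we show that such a force always produces conjugate
points, which answers a question of Bialy.
\end{abstract}

\section{Introduction}

An individual solution of the forced Burgers equation may stay smooth
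forever. Bialy \cite{B} showed that a whole foliation of solutions cannot.
His proof, the only one known to us, follows E.~Hopf \cite{H}. It transports
the foliation by the flow, derives a Riccati equation for the slope of the
leaves, and turns its spatial average into an inequality
$\operatorname{div}V\ge C\|V\|^2$ in the plane, which is then excluded by a
blow-up argument. The related rigidity theorems of \cite{BP,BM,B2} also rest
on the Riccati equation.

We argue directly with the action. If there are no shocks, all orbits
minimize it. Shifting the orbits by a constant, in an arbitrarily large
region, costs arbitrarily little action in total. So the shifted orbits
minimize too, and the force must be invariant under shifts. This needs no
Riccati equation, no Cauchy--Schwarz estimates and no blow-up lemma. The
foliation is never transported, so the question of its smoothness at later
times does not arise.

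From \cite{B} we keep the idea of averaging over the position in order to
arrive in the plane of momentum and time. Lemma 1 is the classical field
argument of Weierstrass. Slowly varying shifts of small cost in two
dimensions come from the Mermin--Wagner theorem, in particular from
Pfister's proof \cite{P}; Savin and Valdinoci \cite{SV} apply them to
minimizers. Averaged comparison inequalities were used to prove rigidity by
Croke and Fathi \cite{CF}, and in \cite[Section 2]{BBS}, where a periodic
potential drops out of an average over translates. A cutoff in phase space
is combined with Hopf's method in \cite{B2}.

\section{The main result}

The equation under study is
\begin{equation}
f_t+ff_q+F=0,\qquad F=u_q(q,t).
\label{burgers}
\end{equation}
The hypotheses on the potential are those of \cite{B}:

\smallskip
(2.2a)\quad $u\in C^2(\R^2)$ and $u(q+1,t)=u(q,t)$;

(2.2b)\quad there is a constant $K$ with $\int_0^1F^2(q,t)\,dq<K$ for every $t$.

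\smallskip\noindent
Initial data $f_\alpha(q,0)=\varphi(\alpha,q)$, with $\varphi\in C^2(\R^2)$,
are called \emph{foliated} if

\smallskip
(2.3a)\quad $\varphi(\alpha,q+1)=\varphi(\alpha,q)$;

(2.3b)\quad $\varphi(\cdot,q)$ is a $C^2$-diffeomorphism of $\R$ for every $q$.

\smallskip\noindent
As usual, we say that $f_\alpha$ develops a shock if it does not extend to a
$C^1$-solution defined for all $t\in\R$.

\begin{theorem}[Bialy]
Assume (2.2a,b) and $F\not\equiv0$. Then, whatever the foliated initial
data, at least one solution $f_\alpha$ develops a shock at a finite time,
positive or negative.
\end{theorem}

\begin{remark}
Our proof uses only that the initial graphs cover the phase space. They may
intersect, and no regularity in $\alpha$ is needed.
\end{remark}

\section{Proofs}

By an \emph{orbit} we mean a solution of Newton's equations
\begin{equation}
\dot q=p,\qquad \dot p=-F(q,t).
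\label{newton}
\end{equation}
Since $F$ is bounded on each strip $|t|\le T$, orbits exist for all time.
The flow preserves area on the cylinder $Z=\Sone(q)\times\R(p)$, where
$\Sone=\R/\mathbb Z$. Equations (\ref{newton}) are the Euler--Lagrange
equations of the action $\int(\frac12\dot q^2-u)\,dt$. Adding a compactly
supported $C^1$-function $h(t)$ to a curve $q(t)$ changes its action by
\begin{equation}
\Delta(q,h)=\int_\R\Big(\dot q\dot h+\tfrac12\dot h^2-u(q+h,t)+u(q,t)\Big)dt.
\label{delta}
\end{equation}
The curve $q$ is \emph{minimal} if $\Delta(q,h)\ge0$ for all such $h$.

\begin{lemma}
Let $f$ be a $C^1$-solution of (\ref{burgers}) on $\R\times I$, where $I$ is
an open interval, and let $\dot q=f(q,t)$ on $I$. Then $\Delta(q,h)\ge0$
whenever $h$ has compact support in $I$.
\end{lemma}

\noindent{\bf Proof of Lemma 1}
Since $f_t+(\frac12f^2+u)_q=0$, there is a function $S$ with $S_q=f$ and
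$S_t=-\frac12f^2-u$. Along any $C^1$-curve $\gamma$,
$$
\tfrac12\dot\gamma^2-u(\gamma,t)
=\tfrac12\big(\dot\gamma-f(\gamma,t)\big)^2+\frac{d}{dt}S(\gamma,t).
$$
Integrate over a segment of $I$ containing the support of $h$. The last term
contributes equally for $\gamma=q$ and $\gamma=q+h$, and the square vanishes
for $\gamma=q$. $\Box$

\medskip
\noindent{\bf Proof of Theorem 1}
Suppose there are no shocks. By (2.3b) every orbit starts on the graph of
some $f=f_\alpha$. It stays there, because $y=p-f(q,t)$ satisfies
$\dot y=-f_qy$. Hence, by Lemma 1, \emph{all orbits are minimal}. We show
that this is impossible.

Take a smooth compactly supported function $\chi(p,t)$. Let $(q_z,p_z)$ be
the orbit starting at $z\in Z$, and displace it by
$$
h_z(t)=\chi(p_z(t),t),\qquad \dot h_z=\chi_t-F\chi_p .
$$
The number $\Delta(q_z,h_z)$ does not depend on the lift of $q_z$ to $\R$.
Integrate it over $z$. By (\ref{delta}) and preservation of area, the result
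is the integral over $\Sone\times\R^2$ of
$$
p(\chi_t-F\chi_p)+\tfrac12(\chi_t-F\chi_p)^2-u(q+\chi,t)+u(q,t).
$$
As $\chi$ does not depend on $q$, integration in $q$ cancels the two
potential terms. It also kills the terms linear in $F=u_q$. Integration in
$t$ kills $p\chi_t$. Thus, by (2.2b),
\begin{equation}
\begin{split}
\int_Z\Delta(q_z,h_z)\,dz
&=\frac12\int_{\Sone\times\R^2}(\chi_t^2+F^2\chi_p^2)\,dq\,dp\,dt\\
&\le\frac{1+K}{2}\int_{\R^2}|\nabla\chi|^2\,dp\,dt.
\end{split}
\label{cost}
\end{equation}

Since $F\not\equiv0$ has zero mean in $q$, there are $q_0,t_0,s$ with
$F(q_0+s,t_0)\ne F(q_0,t_0)$. Fix a smooth function $\theta$ equal to $s$ on
$(-\infty,1]$ and to $0$ on $[2,\infty)$, and put
$\chi=\theta(\varepsilon\log r)$, where $r=\sqrt{p^2+t^2}$ and
$\varepsilon>0$. Then $\chi=s$ on the disc $r\le e^{1/\varepsilon}$, and in
polar coordinates
\begin{equation}
\int_{\R^2}|\nabla\chi|^2\,dp\,dt=2\pi\varepsilon\int_1^2\theta'(x)^2\,dx .
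\label{log}
\end{equation}

If an orbit has $q(t_0)=q_0$, its translate $q+s$ violates (\ref{newton}) at
$t_0$, so it is not minimal: $\Delta(q+s,\eta)<0$ for some $\eta$. By
continuity, there are $\delta>0$ and a small disc $U\subset Z$ such that
$\Delta(q_z+s,\eta)\le-\delta$ for all $z\in U$. For small $\varepsilon$,
all the $h_z$ with $z\in U$ equal $s$ on an interval containing the support
of $\eta$. Minimality of $q_z$ then gives
$$
0\le\Delta(q_z,h_z+\eta)=\Delta(q_z,h_z)+\Delta(q_z+s,\eta),\qquad z\in U.
$$
So $\Delta(q_z,h_z)$, which is non-negative on $Z$, is at least $\delta$ on
$U$. Its integral is therefore at least $\delta\cdot\operatorname{area}(U)$.
This contradicts (\ref{cost}) and (\ref{log}) as $\varepsilon\to0$. $\Box$

\section{An Application}

An orbit has \emph{conjugate points} if some non-zero solution of the Jacobi
equation $\ddot\xi+u_{qq}(q(t),t)\xi=0$ vanishes twice. The third open
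question of \cite{B} asks whether a non-zero force satisfying (2.2a,b) can
be free of conjugate points. For potentials periodic in both space and time
this is ruled out in \cite{BP}. We know of no earlier answer in the general
case. Since our argument uses nothing but minimality, it provides one.

\begin{theorem}
Assume (2.2a,b) and $F\not\equiv0$. Then some orbit of (\ref{newton}) has
conjugate points.
\end{theorem}

\noindent{\bf Proof of Theorem 2}
Suppose not. Given an orbit $q$ and a compactly supported $C^1$-function
$h$, choose $\tau$ so that the support of $h$ lies in $I=(\tau,\infty)$. Let
$Q(v,t)$ be the position at time $t$ of the orbit which leaves $q(\tau)$ at
time $\tau$ with velocity $v$. Both $Q$ and $Q_t$ are $C^1$ in $(v,t)$.

The derivative $Q_v$ solves the Jacobi equation, with value $0$ and slope
$1$ at $\tau$. As there are no conjugate points, $Q_v>0$ for $t\in I$.
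Moreover $Q(v,t)-v(t-\tau)$ is bounded in $v$ for each $t$, since $F$ is
bounded on strips. So $(v,t)\mapsto(Q(v,t),t)$ is a $C^1$-diffeomorphism of
$\R\times I$, and
$$
f(Q(v,t),t)=Q_t(v,t)
$$
defines a $C^1$-function $f$ there. Differentiation in $t$ shows that $f$
solves (\ref{burgers}), and the choice $v=\dot q(\tau)$ shows that
$\dot q=f(q,t)$ on $I$. Lemma 1 gives $\Delta(q,h)\ge0$. Thus all orbits are
minimal, which was shown to be impossible in the proof of Theorem 1. $\Box$

\section{Open questions}

The other two questions of \cite{B} are not settled here.

1. Can (2.2b) be dropped? It enters only in the inequality in (\ref{cost});
the identity preceding it holds for every potential satisfying (2.2a).

2. Do the theorems extend to $q\in\mathbb T^n$, $n\ge2$? The computation
(\ref{cost}) carries over with a vector-valued $\chi$. However, $(p,t)$ then
ranges over $\R^{n+1}$, where balls have positive capacity, so there is no
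analogue of (\ref{log}).

\end{document}
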